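\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Maj}{\operatorname{Maj}}
\newcommand{\F}{\mathcal{F}}
\title{Stable sets in ISK4-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{ISK4-free} if none of its induced subgraphs is a subdivision of $K_4$. Milani\v{c}, Penev, and Trotignon solved the maximum weight stable set problem in polynomial time for the ISK4-free graphs that contain no wheel. We remove the hypothesis on wheels: a maximum weight stable set of any ISK4-free graph can be found in deterministic polynomial time.
\end{abstract}

\section{Introduction}

Our graphs are finite, without loops or parallel edges. By an \emph{ISK4} we mean an induced subdivision of $K_4$, and a graph without one is \emph{ISK4-free}. A \emph{wheel} is formed by a chordless cycle and a further vertex with three or more neighbors on it. When the vertices of $G$ carry integer weights $w$, the \emph{stability number} $\alpha(G,w)$ is the largest weight of a stable set of $G$.

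The study of ISK4-free graphs began with the decomposition theorem of L\'ev\^eque, Maffray, and Trotignon~\cite{LMT}. Milani\v{c}, Penev, and Trotignon~\cite{MPT} pointed out that the complexity of three problems was open for this class: recognition, coloring, and maximum stable set. They computed $\alpha(G,w)$ in $O(|V(G)|^7)$ time when $G$ has neither an ISK4 nor an induced wheel. Le~\cite{LeDetect} then gave a polynomial-time recognition algorithm, and observed that coloring is NP-hard. To our knowledge, the third problem has remained open. We settle it by computing the stability number of every weighted ISK4-free graph in polynomial time (Theorem~\ref{thm:main}). Our exponent comes from Ramsey's theorem and is very large, so the algorithm of~\cite{MPT} is still the faster one on wheel-free inputs.

A \emph{prism} consists of two disjoint triangles joined by three disjoint paths, with no other edges. Let us call a graph a \emph{core graph} if it has no ISK4, no induced prism, and no induced $K_{3,3}$. The results of~\cite{LMT} reduce our problem to core graphs. Wheel-free core graphs are series-parallel~\cite{LMT}, but wheels change the picture. For instance, in the spirit of Pohoata~\cite{Pohoata} and Davies~\cite{Davies}, take $n$ long paths and vertices $x_1,\dots,x_n$, and let each path meet four widely spaced neighbors of $x_1$, then four of $x_2$, and so on. This is a core graph with a $K_{n,n}$ minor. For graphs with wheels, \cite{LMT} and~\cite{CLSSTV} provide star cutsets and double star cutsets, which can be arbitrarily large. Nor is it enough to exclude large induced grid minors: Bonnet and Chang~\cite{BC} proved that the stable set problem stays NP-hard under that assumption.

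Our plan is as follows. In a core graph, a family of paths that hang together is controlled by a single vertex, which we call a \emph{gate}. If the gate is in the optimal stable set, its neighborhood cuts all the paths. If not, we may delete the gate and look for the next one. In this way we generate polynomially many ``canonical'' sets, and we prove that dynamic programming over them finds the optimum.

Several ingredients have precedents. Le~\cite{LeDetect} analyzes attachments to a smallest theta, finds a vertex with three neighbors on every path of a certain kind, deletes it, and recurses; Sections~\ref{s:thetas} and~\ref{s:gates} develop this phenomenon. Our dynamic program follows the container method of Abrishami et al.~\cite{containers}, and its analysis halves a bounded boundary, as Robertson and Seymour~\cite{RS} do for tree decompositions. Replacing one side of a 2-cutset by a small weighted gadget is a standard device (see~\cite{BM}); we use it in place of the trigraphs of~\cite{MPT}.

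The paper is organized as follows. Section~\ref{s:thetas} describes attachments to thetas, Section~\ref{s:gates} shows that gates exist, and Section~\ref{s:canonical} defines canonical sets. Section~\ref{s:cover} gives two conditions under which a set is contained in a suitable canonical set. Section~\ref{s:sep} uses one of them to separate two vertices. Section~\ref{s:core} contains the algorithm for core graphs, and Section~\ref{s:main} the algorithm for all ISK4-free graphs.

\section{Thetas}\label{s:thetas}

In Sections~\ref{s:thetas}--\ref{s:core}, $G$ is a core graph. All paths are induced, and we identify induced subgraphs with their vertex sets. A \emph{hole} is a chordless cycle of length at least four. The subpath of $P$ from $x$ to $y$ is $P[x,y]$. For a set $X$, we write $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$, and $N[X]=X\cup N(X)$. Two sets \emph{touch} if they intersect or are joined by an edge. A connected set is \emph{3-attached} to a chordless cycle $C$ if it is disjoint from $C$, sends exactly three edges to $C$, and these edges have distinct ends in $C$.

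\begin{lemma}\label{three}
No set is 3-attached to a chordless cycle. In particular, no vertex outside a chordless cycle has exactly three neighbors in it.
\end{lemma}
\begin{proof}
Suppose $W$ is 3-attached to $C$ at $c_1,c_2,c_3$. In the graph formed by $W$ and the three edges, take a minimal connected induced subgraph containing $c_1,c_2,c_3$. As these vertices have degree one, it is a subdivided claw, or a triangle with three disjoint pendant paths. A subdivided claw forms an ISK4 with $C$. In the other case we get a prism if $C$ is a triangle. Otherwise, one of the three arcs into which the $c_i$ divide $C$ has an interior, and deleting this interior leaves an ISK4.
\end{proof}

Let $s\ne t$ be vertices. An \emph{$(s,t)$-strand} is a non-empty path $P$ in $G\sm\{s,t\}$ whose first vertex is the only neighbor of $s$ in $P$, and whose last vertex is the only neighbor of $t$ in $P$. We set $P^+=P\cup\{s,t\}$, ordered from $s$ to $t$. If $y\notin P^+$ has two non-adjacent neighbors in $P^+$, then to \emph{reroute $P$ through $y$} is to replace the vertices strictly between the first and last neighbor of $y$ by $y$. The new strand touches $P$, and it is shorter if $y$ has at least four neighbors in $P^+$.

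A \emph{theta} $\Theta$ consists of non-adjacent \emph{ends} $s,t$ and three pairwise non-touching $(s,t)$-strands. A \emph{degenerate theta} consists of adjacent ends $s,t$ and two non-touching $(s,t)$-strands with at least two vertices each; we regard it as having an empty third strand. In both cases, any two strands form a hole with $s$ and $t$, and these are the \emph{holes of $\Theta$}. A vertex other than $s,t$ is \emph{major} if it touches two strands. Such a vertex lies outside $\Theta$, and $\Maj(\Theta)$ denotes the set of major vertices.

\begin{lemma}\label{major}
Let $\Theta$ be a possibly degenerate theta with ends $s,t$.
\begin{itemize}
\item[(a)] Let $y$ be major, and if $\Theta$ is degenerate, assume $y\notin N(\{s,t\})$. Then $y$ has at least four neighbors in each hole of $\Theta$.
\item[(b)] Every connected set that avoids $N[\{s,t\}]$ and touches two strands contains a major vertex.
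\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $Q$ be a strand touched by $y$, and let $C$ be the hole avoiding $Q$. It suffices to treat such holes, since a hole avoiding an untouched strand contains all neighbors of $y$ in $\Theta$. Note that $y$ has a neighbor in $C\sm\{s,t\}$. If this is its only neighbor in $C$, then $Q\cup\{y\}$ is 3-attached to $C$. By Lemma~\ref{three}, we may thus suppose that $y$ has exactly two neighbors in $C$, and by symmetry that $s$ is not one of them.

The only neighbor of $y$ in $Q$ is the last vertex $q$, for otherwise $y$ and the part of $Q$ up to the first neighbor of $y$ are 3-attached to $C$. As $\{y,q\}$ is not 3-attached to $C$, either $y$ is adjacent to $t$ or $|Q|=1$. So $\Theta$ is not degenerate. If both neighbors of $y$ in $C$ lie in $P\cup\{t\}$ for one strand $P$, then $y$ has exactly three neighbors in the hole $P^+\cup Q$. Hence $y$ has one neighbor in each strand and none in $\{s,t\}$, and $|Q|=1$. The same argument applies to the other two strands, and we obtain an induced $K_{3,3}$.

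(b) Take a minimal path $q_1\dots q_k$ in the set that touches two strands, and suppose $k\geq2$. Then $q_1$ touches just one strand $P$, the vertex $q_k$ touches just one strand $Q\neq P$, and no other $q_i$ touches a strand. In particular the path avoids $\Theta$. Let $C$ be the hole avoiding $P$. If $q_k$ has one neighbor in $Q$, then $P\cup\{q_1,\dots,q_k\}$ is 3-attached to $C$. If it has two non-adjacent ones, then $P\cup\{q_1,\dots,q_{k-1}\}$ is 3-attached to the hole obtained by rerouting $Q$ through $q_k$. So $q_k$ has exactly two neighbors in $Q$, and likewise $q_1$ has exactly two in $P$. Now $\{q_1,\dots,q_k\}$ and the part of $P$ up to the first neighbor of $q_1$ are 3-attached to $C$.
\end{proof}

\begin{lemma}\label{cross}
Let $s,t$ be non-adjacent, and let $P,Q$ be non-touching $(s,t)$-strands. A vertex $y$ with at least four neighbors in $P^+\cup Q$ lies on an $(s,t)$-strand contained in $P\cup Q\cup\{y\}$.
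\end{lemma}
\begin{proof}
If $y$ has three neighbors in $P^+$ or in $Q^+$, reroute that strand. Otherwise $y$ has two neighbors in each of $P,Q$ and none in $\{s,t\}$. Follow $P$ to the first neighbor of $y$, pass through $y$, and follow $Q$ from the last neighbor of $y$.
\end{proof}

\section{Gates}\label{s:gates}

A \emph{network} is a triple $(F,s,t)$, where $F\subseteq V(G)\sm\{s,t\}$, such that either
\begin{itemize}
\item $s,t$ are non-adjacent and some $(s,t)$-strand $R$ does not touch $F$, or
\item $s,t$ are adjacent and have no common neighbor in $F$; we then set $R=\emptyset$.
\end{itemize}
Its \emph{strands} are the $(s,t)$-strands contained in $F$. For each of them, $P^+\cup R$ is a hole. A vertex $x$ \emph{controls} $P$ if $x\in P$ or $x$ has at least four neighbors in $P^+$. By Lemma~\ref{three}, a vertex of $F$ that does not control $P$ has at most two neighbors in $P^+$. We call $P$ \emph{lean} if no vertex of $F\sm P$ controls it. If $x$ controls $P$ and is not adjacent to $t$, the \emph{tail} of $P$ is its part from the last neighbor of $x$ onwards. The tail is an $(x,t)$-strand, and contains no neighbor of $s$.

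\begin{lemma}\label{gate}
Let $P_0$ be a lean strand of a network $(F,s,t)$, with first vertex $v$. Let $x$ be the last vertex of $P_0$ that controls all strands starting at $v$. Let $S$ and $T_0$ be the parts of $P_0$ before and after $x$.
\begin{itemize}
\item[(a)] Suppose $x$ is not adjacent to $t$, and let $F'$ be the union of the tails of the strands controlled by $x$. Then $F'$ does not touch $S\cup\{s\}\cup R$, so that $(F',x,t)$ is a network. In it, $T_0$ is lean, and some strand $T_1$ does not touch $T_0$.
\item[(b)] The vertex $x$ controls every strand that touches $P_0$.
\end{itemize}
\end{lemma}
\begin{proof}
The vertex $x$ exists, since $v$ is a candidate. We use induction on $|F|$, and the following observation.
\begin{quote}
$(*)$ Let $W\subseteq F\sm\{x\}$ be connected, with a neighbor of $t$ and no neighbor of $s$. If $x$ has at most two neighbors in $W\cup\{t\}$, then $W$ does not touch $S$.
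\end{quote}
Indeed, otherwise $S\cup W$ contains a strand $P$ starting at $v$, and $x$ has at most three neighbors in $P^+$.

(a) By $(*)$, no tail touches $S$, which gives the network. The strand $T_0$ is lean because $P_0$ is. If all strands of $(F',x,t)$ touch $T_0$, then by induction some $x'\in T_0$ controls them all. For each strand $P$ starting at $v$, the vertex $x'$ then lies on $P$ or has at least three neighbors in $P^+$, and so controls $P$. This contradicts the choice of $x$.

(b) Let $C$ be the hole $P_0^+\cup R$; every vertex of $F\sm P_0$ has at most two neighbors in $C$. Suppose that a strand $Q$ touches $P_0$ and is not controlled by $x$. Its first vertex $z$ is not $v$, and by $(*)$, $Q\sm\{z\}$ does not touch $S$. Let $q$ be the first vertex of $Q$ that touches $P_0$; then $q\notin P_0$. The vertex $q$ has exactly one neighbor $p$ in $C\sm\{s\}$. This is clear if $q=z$, and otherwise holds because $Q[z,q]$ is not 3-attached to $C$.

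Suppose $p\in T_0$. By (a), there is a theta with ends $x,t$ and strands $T_0$, $T_1$, $S\cup\{s\}\cup R$. By Lemma~\ref{major}, some vertex of $Q[z,q]$ has four neighbors in $C$, a contradiction. So $p\in S\cup\{x\}$.

Let $q'$ be the next vertex of $Q$ after $q$ that has a neighbor in $C$. Since $p\notin Q$, the path $Q[z,q']$ avoids $C$. The neighbors of $q'$ in $C$ lie in $\{x,t\}\cup T_0$. If $q'$ is adjacent to $p$, then $p=x$, and $q,q'$ are the only neighbors of $x$ in $Q^+$. But then $S\cup\{x\}$ is 3-attached to $Q^+\cup R$. So $q'$ is not adjacent to $p$.

As $Q[z,q']$ is not 3-attached to $C$, the vertex $q'$ has two neighbors $p',p''$ in $C$. As $Q[q,q']$ is not 3-attached to $C$, we have $q=z$. If $p',p''$ are non-adjacent, reroute $P_0$ through $q'$; if $s,p$ are non-adjacent, reroute it through $z$. In either case the rest of $Q[z,q']$ is 3-attached to the new hole. So both pairs are adjacent, and $C\cup Q[z,q']$ is a prism.
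\end{proof}

\begin{lemma}\label{closed}
Let $P_0$ be a lean strand of a network. If a strand $P$ touches $P_0$ and a strand $Q$ touches $P$, then $Q$ touches $P_0$.
\end{lemma}
\begin{proof}
Take a counterexample with $Q$ shortest, and restrict the network to $P_0\cup P\cup Q$. Let $x\in P_0$ be given by Lemma~\ref{gate}. If some $y\notin Q$ controls $Q$, then $y\in P\sm P_0$. Rerouting $Q$ through $y$ gives a shorter strand that touches $P$. It is not controlled by $x$, and so does not touch $P_0$, a contradiction. Thus $Q$ is lean too, and each of $P_0,Q$ has a vertex that controls $P$.

Let $P^-$ be obtained from $P$ by deleting those of its ends that are not in $P_0\cup Q$. A minimal subpath of $P^-$ touching both $P_0$ and $Q$ would avoid $P_0\cup Q$, and hence $N[\{s,t\}]$. By Lemma~\ref{major}, applied to $P_0,Q,R$, this is impossible, since $P_0$ is lean. So by symmetry we may assume that $P^-$ does not touch $P_0$. As $x$ controls $P$, its neighbors in $P^+$ are $s$, $t$, and two distinct ends of $P$. Thus $P_0=\{x\}$, and $s,t$ are non-adjacent.

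By Lemma~\ref{major}(a), neither end of $P$ touches $Q$. Let $P'$ be the part of $P$ up to the first vertex $q$ that touches $Q$. If $q$ has one neighbor in $Q$, then $P'$ is 3-attached to $Q^+\cup\{x\}$. Otherwise, $P'$ and the part of $Q$ from the last neighbor of $q$ onwards are 3-attached to $R^+\cup\{x\}$.
\end{proof}

Given a set of $(s,t)$-strands, its \emph{classes} are the equivalence classes of the transitive closure of touching. In a network, a shortest strand of a class is lean. The last two lemmas therefore give the following.

\begin{corollary}\label{class}
In a network, every class contains a lean strand. The class of a lean strand $P_0$ consists exactly of the strands controlled by the vertex $x$ of Lemma~\ref{gate}.
\end{corollary}

As a first application, we decompose core graphs along pairs of neighborhoods. A \emph{cell} of $G$ is a pair $(X,K)$, where $|X|\leq2$ and $K$ is a component of $G\sm N[X]$, such that if $X$ consists of two non-adjacent vertices $s,t$, then some $(s,t)$-strand does not touch $N[K]$.

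\begin{lemma}\label{cells}
For every cell $(X,K)$ there is a vertex $x\in N[K]$ such that every component $K'$ of $K\sm N[x]$ belongs to a cell $(X',K')$ with $X'\subseteq X\cup\{x\}$.
\end{lemma}
\begin{proof}
If $N(K)=\emptyset$, take any $x\in K$ and $X'=\{x\}$. If $\emptyset\neq N(K)\subseteq N(s)$ for some $s\in X$, take any $x\in N(K)$ and $X'=\{s,x\}$. So let $X=\{s,t\}$, where both $s$ and $t$ have neighbors in $N(K)$.

Suppose $stx$ is a triangle for some $x\in N(K)$. If each vertex of the triangle had a neighbor in $N(K')$ not adjacent to the other two, then $K'$ and these three neighbors would be 3-attached to the triangle. So two of $s,t,x$ can serve as $X'$.

In the remaining case, $(N[K],s,t)$ is a network. Let $P_0$ be a shortest strand, and take $x$ and $T_0$ from Lemma~\ref{gate}. Every strand $Q$ touches $P_0$; otherwise Lemma~\ref{major}, applied to $P_0,Q,R$ and the set $K$, shows that $P_0$ is not lean. So $x$ controls all strands.

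If $N(K')\subseteq N(x)$, take $X'=\{x\}$. Otherwise, by symmetry, some $u\in N(K')$ is adjacent to $s$ and not to $x$. If $T_0\cup\{t\}$ touched $N[K']$, then for some $u'\in N(K')$, the set $K'\cup\{u,u'\}\cup T_0$ would contain a strand $P$ such that $x$ has at most three neighbors in $P^+$. So it does not, and in particular $N(K')\subseteq N(s)\cup N(x)$. Take $X'=\{s,x\}$. If $s,x$ are non-adjacent, the required strand is $R\cup\{t\}\cup T_0$.
\end{proof}

\section{Canonical sets}\label{s:canonical}

A pair $(s,t)$ is \emph{split} in an induced subgraph $H$ if either $s,t$ are adjacent and have no common neighbor in $H$, or they are non-adjacent and the $(s,t)$-strands of $H$ form at least two classes. Suppose this holds, and let $\mathcal C$ be a class of the $(s,t)$-strands of an induced subgraph $H'$ of $H$. The union of $\mathcal C$ forms a network; in the non-adjacent case we take $R$ from a class of $H$ that does not contain $\mathcal C$. Let $P_0$ be the lexicographically first shortest strand of $\mathcal C$. The \emph{gate} of $\mathcal C$ is the vertex $x$ of Lemma~\ref{gate}. Note that no vertex of $H'$ has four neighbors in $P_0^+$.

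The gate can be computed in polynomial time from any strand of $\mathcal C$. First, we can test whether a vertex $y$ controls all strands starting at a given vertex: delete $y$ and all but at most three of its neighbors in all possible ways, and look for a strand. Now reroute the given strand until no vertex has four neighbors in it and its ends, and compute the vertex that Lemma~\ref{gate} gives for the resulting lean strand. By Corollary~\ref{class}, this vertex identifies the first vertices of the strands of $\mathcal C$. They determine $\mathcal C$, and we can then find $P_0$ and $x$.

The \emph{list} of a strand $P$ of $H$ is the sequence $x_1,x_2,\dots$ in which $x_i$ is the gate of the class of $P$ in $H\sm\{x_1,\dots,x_{i-1}\}$; it ends as soon as $x_i\in P$. If two strands have the same first vertex, then one of their lists is an initial segment of the other. Hence all initial segments of all lists can be generated in polynomial time.

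Let $\F_0$ consist of the subsets of $V(G)$ of size at most one. Let $\F_{k+1}$ contain the following sets, for all $X,Y\in\F_k$:
\begin{itemize}
\item $X\cup Y$, $X\cap Y$, $V(G)\sm X$, $N[X]$, and the components of $G[X]$;
\item one shortest path of $G[X]$ between any two vertices of a component;
\item the initial segments of all lists for all pairs that are split in $G[X]$.
\end{itemize}
We need not test whether a pair is split: we run the above procedure on all pairs, abandon it if a step fails, and keep any extra sets it produces. For fixed $k$, the family $\F_k$ is computable in polynomial time. From now on, \emph{bounded} means bounded by an absolute constant, and a set is \emph{canonical} if it belongs to $\F_k$ for a bounded $k$.

\begin{lemma}\label{first}
Let $\Theta$ be a theta with ends $a,b$ and strands $P_1,P_2,P_3$, and let $v_i$ be the neighbor of $a$ in $P_i$. Let $H\supseteq\Theta$ be an induced subgraph in which $a$ has degree three. Then $(v_3,a)$ is split in $H$, its strands form one class, and the gate $x$ belongs to $\Maj(\Theta)\cup\{b\}$. If $x=b$, then no major vertex in $H$ touches $P_3$.
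\end{lemma}
\begin{proof}
For $i=1,2$, the path $Q_i=(P_3\sm\{v_3\})\cup\{b\}\cup P_i$ is a $(v_3,a)$-strand. Every strand ends at $v_1$ or $v_2$, so there is one class. Suppose $x\notin\Maj(\Theta)\cup\{b\}$. Since $x$ controls $Q_2$, it does not touch $P_1$, and likewise it does not touch $P_2$. So $x$ is not adjacent to $a$, and the tail of $Q_i$ contains $b$ and $v_i$. All strands of the network of Lemma~\ref{gate}(a) are then in one class. By Lemma~\ref{closed}, $T_1$ touches $T_0$, a contradiction.

If $y\in H$ is major and touches $P_3$ and $P_i$, where $i\neq 3$, then $P_3\cup\{y\}\cup P_i$ contains a $(v_3,a)$-strand that $b$ does not control.
\end{proof}

\begin{lemma}\label{majcan}
Let $\Theta$ be a theta with ends $a,b$ and strands $P_1,P_2,P_3$.
\begin{itemize}
\item[(a)] The $P_i$ lie in distinct classes of $(a,b)$-strands of $G\sm\Maj(\Theta)$. Replacing them by any members of their classes does not change the set of major vertices.
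\item[(b)] The set $\Maj(\Theta)$ is canonical.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Consider a sequence of strands of $G\sm\Maj(\Theta)$, consecutive ones touching, that joins two of the $P_i$. Some member touches the third. Otherwise the sequence forms a network, and Corollary~\ref{class} gives a vertex in it that controls two of the $P_i$, and so is major. Consequently, a shortest such sequence has a single middle strand $Q$, which touches all three $P_i$.

By Lemma~\ref{major}(b), we may assume that the first vertex $z$ of $Q$ touches only $P_1$, the interior touches only $P_2$, and the last vertex touches only $P_3$. Let $q$ be the first vertex of $Q$ that touches $P_2$. If $q$ has two neighbors in $P_2$, then $Q[z,q]$ extends along $P_2$ to a strand that touches $P_1$ and $P_2$ but not $P_3$, which we have excluded. So it has one. If $z$ has one neighbor in $P_1$, then $Q[z,q]$ is 3-attached to $P_1^+\cup P_2$. Otherwise, $Q[z,q]$ and the part of $P_1$ from the last neighbor of $z$ onwards are 3-attached to $P_2^+\cup P_3$. So the classes are distinct.

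Let $\Theta'$ have one strand from each of these classes. By Lemmas~\ref{major}(a) and~\ref{cross}, a vertex of $\Maj(\Theta')\sm\Maj(\Theta)$ would merge two classes. So $\Maj(\Theta')\subseteq\Maj(\Theta)$. The strands of $\Theta$ therefore lie in the classes defined by $\Theta'$, and the reverse inclusion follows in the same way.

(b) With the notation of Lemma~\ref{first}, let $H=G\sm(N(a)\sm\{v_1,v_2,v_3\})$. By that lemma, the list of $Q_1$ ends with $b$, and its other entries are major and include all major vertices in $H$ that touch $P_3$. Repeating this with $P_2$ in place of $P_3$, we see that $D=\Maj(\Theta)\sm N(a)$ is canonical. For each $i$, a shortest path from $v_i$ to $b$ avoiding $D\cup(N[a]\sm\{v_i\})$ gives a canonical strand $P_i'$ in the class of $P_i$. By (a), $\Maj(\Theta)=\bigcup_{i<j}(N[P_i']\cap N[P_j'])\sm\{a,b\}$.
\end{proof}

Until the end of Section~\ref{s:sep}, we fix an arbitrary set $A\subseteq V(G)$, to be thought of as the vertices that must not be deleted. The algorithm does not know $A$, and the families $\F_k$ do not depend on it. A \emph{bundle} with non-adjacent ends $s,t$ is a set of pairwise non-touching $(s,t)$-strands. A bundle or theta is \emph{clean} if no vertex of $A\sm\{s,t\}$ touches two of its strands.

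\begin{lemma}\label{majclean}
If $\Theta$ is a clean theta with ends $a,b$, and $y\in\Maj(\Theta)\sm N(a)$, then some clean theta has ends $a,y$.
\end{lemma}
\begin{proof}
For each strand $P_i$ touched by $y$, let $L_i$ be its part from the neighbor of $a$ to the first neighbor of $y$. If $y$ touches all three, then $L_1,L_2,L_3$ form a clean theta, since $b$ is not major for it by Lemma~\ref{major}(a).

Suppose $y$ does not touch $P_3$. Then $y$ has at least four neighbors in each of $P_1^+,P_2^+$. Let $L$ be empty if $y$ is adjacent to $b$, and otherwise the part of $P_1$ from the last neighbor of $y$ onwards. Then $L_1$, $L_2$, and $L_3=P_3\cup\{b\}\cup L$ form a theta with ends $a,y$. Suppose $u\in A$ is major for it; we apply Lemma~\ref{major}(a) to its three holes. The hole through $L_1,L_2$ shows that $u\notin\Theta$ and that $u$ touches $P_1$ or $P_2$. As $\Theta$ is clean, $u$ touches only one $P_i$. The hole through $L_1,L_3$ shows that this is $P_1$, so $u$ has at least three neighbors in $L_1\cup\{a\}$. The hole through $L_2,L_3$ shows that $u$ has a neighbor in $L$.

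Reroute $P_1$ through $u$. By Lemma~\ref{majcan}(a), $y$ remains major. But it has at most two neighbors in the hole formed by the new strand and $P_3$, a contradiction.
\end{proof}

The \emph{trimmed list} of a strand $P$ is its list up to and including the first entry in $A$, or the whole list if there is no such entry. Its last entry lies on $P$, or belongs to $A$ and controls $P$.

\begin{lemma}\label{lists}
Let $D\cap A=\emptyset$, and let $(s,t)$ be split in $G\sm D$.
\begin{itemize}
\item[(a)] If $x$ is an entry of a trimmed list, then $x$ is adjacent to $t$ or some clean theta has ends $x,t$.
\item[(b)] Let $s,t$ be non-adjacent, let $\mathcal P$ be a set of $(s,t)$-strands of $G\sm D$, and let $\kappa\geq3$. Then $\mathcal P$ contains a clean bundle of size $\kappa$, or there is a union $L$ of fewer than $\kappa$ trimmed lists such that every member of $\mathcal P$ meets $L\cup N[L\cap A]$.
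\end{itemize}
\end{lemma}
\begin{proof}
(a) The vertex $x$ is the gate of a class $\mathcal C$ in an induced subgraph $H'\supseteq A$. If $x$ is not adjacent to $t$, consider the theta with strands $T_0$, $T_1$, $S\cup\{s\}\cup R$ from Lemma~\ref{gate}(a). Suppose $u\in A$ is major for it. Then $u$ touches $P=S\cup\{x\}\cup T_i\in\mathcal C$ for some $i$, and has at least four neighbors in each of $P^+\cup R$ and $P_0^+\cup R$. As $u\in H'$, it does not have four in $P_0^+$, so it touches $R$. By Lemma~\ref{cross}, $P$ and $R$ are in the same class of $G\sm D$, contrary to the choice of $R$.

(b) Choose $P_1,P_2,\ldots\in\mathcal P$, with trimmed lists $L_1,L_2,\dots$, for as long as possible, so that $P_j$ avoids $L_i\cup N[L_i\cap A]$ for all $i<j$, and subject to this $L_j$ is longest. We may assume that $P_\kappa$ exists. Let $i<j$. Then $L_j$ is no longer than $L_i$, and is not an initial segment of it. So their longest common initial segment $X$ avoids $A$, and $P_i,P_j$ are in different classes of $G\sm(D\cup X)$. Hence $P_1,\dots,P_\kappa$ form a bundle. By Lemmas~\ref{major}(a) and~\ref{cross}, a vertex of $A\sm\{s,t\}$ touching $P_i$ and $P_j$ would merge their classes. So the bundle is clean.
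\end{proof}

\section{Two covering lemmas}\label{s:cover}

We need four known results. Part (c) is stated for the dual hypergraph, and part (d) is the matrix form of the bound on transversals of tri-hypergraphs.

\begin{theorem}\label{tools}
\leavevmode
\begin{itemize}
\item[(a)] {\rm(Le~\cite{LeColor})} ISK4-free graphs are $24$-colorable.
\item[(b)] {\rm(Alon et al.~\cite{ABKKW})} Given three linear orders of a finite set, there are at most three elements such that each other element precedes one of them in at least two of the orders.
\item[(c)] {\rm(Ding, Seymour, and Winkler~\cite{DSW})} Let a family $\mathcal S$ cover a finite set $T$. Suppose that in every $r$-element set $W\subseteq T$, some pair is contained in a member of $\mathcal S$, and some pair is not of the form $W\cap S$ with $S\in\mathcal S$. Then the number of members of $\mathcal S$ needed to cover $T$ is at most a function of $r$.
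\item[(d)] {\rm(Bourneuf, Charbit, and Thomass\'e~\cite{BCT})} Consider a finite matrix with entries in $\{0,1,*\}$. Suppose there are no $r$ columns on which the rows show all $2^r$ patterns of zeros and ones. Suppose also that some probability distribution on the columns gives mass at least $\varepsilon>0$ to the ones of each row. Then there is a set of columns, of size at most a function of $r$ and $\varepsilon$, on which no row is entirely zero.
\end{itemize}
\end{theorem}

A \emph{pack} of size $k$ between two non-adjacent vertices is either a clean bundle of size $k$ with these ends, or $k$ copies of a strand $\{x\}$, where $x$ is an isolated vertex of $G[A]$.

\begin{lemma}\label{fatK4}
There is a constant $\kappa_0$ for which no four pairwise non-adjacent vertices outside $A$ have the following property: each two of them are joined by a pack of size $\kappa_0$ whose strands do not touch the other two.
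\end{lemma}
\begin{proof}
We show that for any two of the six packs, only $o(\kappa_0^2)$ pairs of strands touch. For large $\kappa_0$, choosing a random strand from each pack then gives an ISK4 with positive probability. Different packs of the second kind use different, hence non-adjacent, vertices of $A$, and such a vertex touches at most one strand of a clean bundle. So consider bundles $\mathcal P$ and $\mathcal Q$, with ends $a,b$ and $a',b'$, where possibly $b=b'$ but the ends are otherwise distinct. For a strand $P$ of either bundle, let $P^-$ be $P\sm N(b)$ if $b=b'$, and $P$ otherwise.

We claim that for any $Q_1,Q_2,Q_3\in\mathcal Q$, at most six strands $P\in\mathcal P$ are such that $P^-$ touches two of them. For such a $P$, walk from $a$ until two of the $Q_j$ have been touched. By Lemma~\ref{major}, the vertex $p$ where we stop is major for $Q_1,Q_2,Q_3$, and has at least two neighbors in each of two of them. So for some $j$, the first vertex of $P$ that touches $Q_j$ lies outside $Q_j$ and has at least two neighbors in it.

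If the claim fails, then three strands $P_1,P_2,P_3$ have such vertices $p_1,p_2,p_3$ for the same $Q=Q_j$. Apply Lemma~\ref{first} to their theta $\Theta$, with $H=G[\Theta\cup Q]$. The gate $x$ belongs to $Q\cup\{b\}$. Let $i\in\{1,2\}$, and let $Q'$ be any minimal subpath of $Q$ with neighbors of both $p_3$ and $p_i$. Then $P_3[v_3,p_3]\cup Q'\cup P_i[v_i,p_i]$, with $v_3$ deleted, is a $(v_3,a)$-strand. Neither $b$ nor a vertex of $Q\sm Q'$ controls it, so $x\in Q'$. It follows that the neighbors of $p_3$ in $Q\sm\{x\}$ lie on one side of $x$, and those of $p_1,p_2$ on the other. By symmetry, each $p_i$ has all its neighbors weakly before, or weakly after, those of the other two. Since each has at least two neighbors, only one can be first and only one last. This proves the claim.

Thus the bipartite relation ``$P^-$ touches $Q$'' contains no $K_{7,7}$, and by symmetry neither does ``$Q^-$ touches $P$''. For any other touching pair, $b=b'$ and the neighbors of $b$ in $P$ and $Q$ are equal or adjacent. This relation contains no $K_{3,3}$, as $G$ has no induced $K_{3,3}$. The K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST} now gives the bound $o(\kappa_0^2)$.
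\end{proof}

From now on, $\kappa=18(\kappa_0+2)$.

\begin{lemma}\label{cover}
Let $Y\subseteq V(G)\sm A$, and suppose that every two non-adjacent vertices of $Y$ are joined by a pack of size $\kappa$. Then $Y$ is contained in a canonical set disjoint from $A$.
\end{lemma}
\begin{proof}
By Theorem~\ref{tools}(a), we may assume that $Y$ is stable and $|Y|\geq2$. Fix a pack for each pair $e\subseteq Y$, and let $f_e(y)$ be the number of its strands touched by $y$. If two vertices of $Y$ touch the same $k\geq2$ strands of a pack, then subpaths of these strands form a pack of size $k$ between them. Define a matrix whose $(y,e)$-entry is $1$ if $f_e(y)\geq\kappa/3$, is $0$ if $f_e(y)\leq1$, and is $*$ otherwise.

The rows with a non-zero entry in column $e$ lie in a canonical set disjoint from $A$. For a bundle, take $e$ and the major vertices of all triples of strands; for copies of $\{x\}$, take $N(x)$. So it suffices to verify the hypotheses of Theorem~\ref{tools}(d).

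By Lemma~\ref{fatK4}, any four vertices of $Y$ include a pair $e$ and a third vertex $y$ with $f_e(y)\geq(\kappa-\kappa_0)/2\geq\kappa/3$. Sample $y_1,\dots,y_4$ independently from any distribution on $Y$, and when $y_i=y_j$, read $y_iy_j$ as a fixed pair containing $y_i$. One of the twelve entries $(y_k,y_iy_j)$ with $i,j,k$ distinct is always $1$. So the ones of some column have mass at least $1/12$. By the minimax theorem, we may take $\varepsilon=1/12$.

Next, let $Y_0$ be a set of rows on which the columns show all patterns of zeros and ones, and order $Y_0$ linearly. Each 4-element subset has a pair that is not joined by a pack as in Lemma~\ref{fatK4}; color the subset by the position of such a pair. If $Y_0$ is large, Ramsey's theorem gives a homogeneous set $y_1<\dots<y_{14}$. Take a column that is $1$ at $y_3,y_6,y_9,y_{12}$ and $0$ at the other ten vertices. By inclusion--exclusion, two of these four touch at least $\kappa/18=\kappa_0+2$ common strands. Add two of the other ten, so that this pair is in the position given by the color. Each added vertex touches at most one strand, a contradiction. So $|Y_0|<r_0$ for a constant $r_0$. Finally, if the rows showed all patterns on some $2^{r_0}$ columns, then the columns would show all patterns on some $r_0$ rows. So we may take $r=2^{r_0}$.
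\end{proof}

\begin{lemma}\label{threesets}
Let $B_1,B_2,B_3$ be pairwise non-touching connected sets. Then $T=N(B_1)\cap N(B_2)\cap N(B_3)$ is contained in a canonical set each of whose vertices touches at least two of the $B_i$.
\end{lemma}
\begin{proof}
Again we may assume that $T$ is stable. Call a subset of $T$ \emph{small} if, apart from a bounded number of its vertices, it is covered by a bounded number of sets $\Maj(\Theta)$, where $\Theta$ has its ends in $T$ and one strand in each $B_i$. By Lemma~\ref{majcan}(b), it suffices to prove that $T$ is small. Below, $E_i$ denotes a connected subset of $B_i$, and a vertex is \emph{simple} for $E_i$ if it has exactly one neighbor there.

\medskip
(1) \emph{If distinct $y,z\in T$ are both simple for $E_i$ and $E_j$, where $i\neq j$, then $T\cap N(E_i)\cap N(E_j)$ is small.}

Take a theta with ends $y,z$ and strands in $E_i$, $E_j$, and the third set. Every other vertex $w$ of $T\cap N(E_i)\cap N(E_j)$ has paths in $E_i$ and $E_j$ to the first two strands. Lemma~\ref{major}(b) gives a major vertex on these paths, which can only be $w$.

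\medskip
(2) \emph{If $u\in B_1\cup B_2\cup B_3$, then $T\cap N(u)$ is small.}

Say $u\in B_1$ and $|T\cap N(u)|\geq 2$. Let $E_2$ be minimal with $T\cap N(u)\subseteq N(E_2)$. Either $|E_2|=1$, or $E_2$ has two vertices that are not cut-vertices of it. In both cases two vertices of $T\cap N(u)$ are simple for $E_2$. Apply (1) with $E_1=\{u\}$.

\medskip
(3) \emph{Let $T'\subseteq N(E_1)\cap N(E_2)\cap N(E_3)$, and choose a root in each $E_i$. Then $T'$ is the union of at most nine parts. For each part, there are $z\in T'$ and, for two indices $i$, a connected set $E_i'\subseteq E_i$ containing the root, such that the part lies in $N(E_i')$, the vertex $z$ is simple for $E_i'$, and $E_i'\sm N(z)$ is connected or empty.}

Enumerate $E_i$ from its root so that all initial segments are connected. Order $T'$ by first neighbor in $E_i$, breaking ties arbitrarily. Apply Theorem~\ref{tools}(b), and let $E_i'$ be the initial segment ending at the first neighbor of $z$.

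\medskip
(4) \emph{If $y\in T$ is simple for $E_1,E_2,E_3$, then $N(E_1)\cap N(E_2)\cap N(E_3)\cap T$ is small.}

Remove $y$, apply (3) with the neighbors of $y$ as roots, and then apply (1).

\medskip
Now apply (3) to $T$, and consider a part, whose vertex $y$ is simple for $E_1$ and $E_2$, say. Remove $y$, and apply (3) to this part, with the sets $E_1,E_2,B_3$ rooted at neighbors of $y$. The new parts with indices $1,2$ are small by (1). By symmetry and (2), it remains to treat a set $T'\subseteq N(E_1)\cap N(E_2)\cap N(E_3)$ in the following situation:
\begin{itemize}
\item distinct $y,z\in T\sm T'$ have neighbors in each $E_i$;
\item $y$ is simple for $E_1,E_2$, and $z$ is simple for $E_1,E_3$;
\item $E_1\sm N(z)$ is connected, and every vertex of $T'$ has a neighbor in it.
\end{itemize}
A \emph{$y$-sector} consists of a vertex $v\in N(y)\cap E_3$ and all components of $E_3\sm N(y)$ that touch $v$. Define \emph{$z$-sectors} in $E_2$ in the same way. Every vertex of $T'$ touches a sector, and by (4), those touching a given sector form a small set. We check the two hypotheses of Theorem~\ref{tools}(c) for these sets and a large $W\subseteq T'$.

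Suppose that no two vertices of $W$ touch a common sector. For $w\in W$, choose a $(w,y)$-strand $L_w\subseteq E_3$ and a $(w,z)$-strand $L_w'\subseteq E_2$; each lies in a sector. Thus the paths $L_w\cup\{w\}\cup L_w'$ are disjoint, and each edge between two of them joins two neighbors of $y$ or two neighbors of $z$. At most one $L_w$ touches $z$, and at most one $L_w'$ touches $y$. As $G$ has no $K_4$, Ramsey's theorem gives $w_1,w_2,w_3\in W$ whose paths form a theta with ends $y,z$. Let $Q$ be a $(w_1,w_2)$-strand in $E_1\sm N(z)$. If $Q$ does not touch $y$, then by Lemma~\ref{major} one of its vertices has four neighbors in the theta, which is impossible. Otherwise $\{y\}\cup L_{w_1}\cup L_{w_2}$ is 3-attached to the hole $Q\cup L_{w_1}'\cup L_{w_2}'\cup\{w_1,w_2,z\}$.

Suppose that for all distinct $w_i,w_j\in W$, some sector $S_{ij}$ touches these two vertices of $W$ and no others. By Ramsey's theorem and symmetry, we may assume that all are $y$-sectors. Color the pair red if a component of $S_{ij}\sm N(y)$ touches both vertices, and blue otherwise. Four vertices with all pairs red yield an ISK4. So there are $w_1,w_2,w_3$ with all pairs blue. Let $v_{ij}$ be the neighbor of $y$ in $S_{ij}$. For $\{i,j,k\}=\{1,2,3\}$, let $D_i$ consist of $w_i$ and the components of $(S_{ij}\cup S_{ik})\sm N(y)$ that touch $w_i$. The sets $D_i$ are connected and pairwise non-touching, and $D_i$ touches $v_{ij},v_{ik}$ but not $v_{jk}$. Join $v_{ij}$ to $v_{ik}$ by an edge if there is one, and by a strand in $D_i$ otherwise. This gives a chordless cycle with exactly three neighbors of $y$, a contradiction.
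\end{proof}

\section{Separating two vertices}\label{s:sep}

\begin{theorem}\label{separate}
Let $a,b\notin A$ be distinct and non-adjacent, and suppose that every vertex of $N(a)\cap A$ is isolated in $G[A]$. If no clean bundle of size $\kappa$ has ends $a,b$, then there are a canonical set $Z$ disjoint from $A$ and a set $X\subseteq A$ of bounded size such that every $(a,b)$-strand meets $Z\cup N[X]$.
\end{theorem}
\begin{proof}
Call a set of paths \emph{blocked} if there are such $Z$ and $X$ for which all its members meet $Z\cup N[X]$. A bounded union of blocked sets is blocked. For a trimmed list $L$ in a canonical induced subgraph, the paths meeting $L\cup N[L\cap A]$ are blocked.

Let $U$ be the set of all $u$ such that some clean theta has ends $a,u$. For $u\in U$, let $D_u$ be the set of major vertices of such a theta. For $u\in N(a)\cap A$, let $D_u=N(a)\cap N(u)$. By Lemmas~\ref{majcan} and~\ref{majclean}, in both cases $D_u$ is a canonical subset of $(U\cup N(a))\sm A$, and $(u,a)$ is split in $G\sm D_u$. If $b\in U$, we are done by Lemma~\ref{lists}(b). Otherwise, let $K$ be the component of $G\sm(U\cup N[a])$ that contains $b$.

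\medskip
\emph{Claim: Let $u\in N(K)\cap(U\cup A)$, and let $P_u$ be a shortest path in $K$ from $b$ to $N(u)$, ending at $r$. If no vertex of $N(K)\cap A$ touches $P_u\sm\{r\}$, then the $(a,b)$-strands that do not touch $u$ are blocked.}

\smallskip
We may ignore the strands that meet $D_u$. For each remaining strand $Q$, the set $Q\cup P_u$ contains a $(u,a)$-strand $P$ of $G\sm D_u$ starting at $r$. The trimmed lists of all these strands $P$ are initial segments of the longest one, $L$. Let $x$ be the last entry of the trimmed list of $P$. By Lemma~\ref{lists}(a), $x\notin K$. So if $x\in P$, then $x\in Q$. Otherwise $x\in A$, and $x$ has at least four neighbors in $P^+$. One of them is not in $\{u,r,a\}$, and hence is in $Q$. Thus $Q$ meets $L\cup N[L\cap A]$, which proves the claim.

\medskip
{\bf Case 1.} $N(K)\cap A\neq\emptyset$.

Choose $u\in N(K)\cap A$ with $P_u$ shortest. The claim applies, and all other strands meet $N[u]$.

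\medskip
{\bf Case 2.} $N(K)\cap A=\emptyset$, and some non-adjacent $u_1,u_2\in N(K)\cap U$ are not the ends of a clean bundle of size $\kappa$.

By the claim, it suffices to block the strands $Q$ that touch both $u_1$ and $u_2$ and avoid $D_{u_1}\cup D_{u_2}\cup\{u_1,u_2\}$. By symmetry, consider those in which, starting from $a$, the first neighbor of $u_2$ comes no later than the first neighbor of $u_1$. The part of $Q$ up to the latter vertex, reversed, is a $(u_1,a)$-strand that touches $u_2$. If $\kappa$ of these parts formed a clean bundle, then their subpaths would form a clean bundle with ends $u_1,u_2$. So by Lemma~\ref{lists}(b), they are blocked.

\medskip
{\bf Case 3.} Neither of the above holds.

By Lemma~\ref{cover}, $N(K)\cap U$ lies in a canonical set $Z_0$ disjoint from $A$, and we may assume $b\notin Z_0$. The component $K'$ of $G\sm(Z_0\cup N[a])$ that contains $b$ is a subset of $K$. So $Z=N(K')$ is contained in $Z_0\cup N(K)$, and avoids $A$. It is canonical and meets all $(a,b)$-strands.
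\end{proof}

\section{Computing the stability number of core graphs}\label{s:core}

\begin{theorem}\label{thm:core}
The following specification is met by a deterministic algorithm:
\begin{itemize}
\item Input: a core graph $G$ with integer vertex weights $w$;
\item Output: $\alpha(G,w)$;
\item Running time: polynomial in the size of the input.
\end{itemize}
\end{theorem}
\begin{proof}
Delete the vertices of non-positive weight, number the others $v_1,\dots,v_n$, and give $v_i$ the weight $2^nw(v_i)+2^{i-1}$. There is now a unique maximum weight stable set $I$, and it is optimal for $w$. Call a set $K$ \emph{closed} if $N(K)\cap I=\emptyset$; then $I\cap K$ is the unique maximum weight stable set of $G[K]$.

\medskip
{\bf The algorithm.} Let $k$ be a sufficiently large constant, and let $\mathcal K$ be the family of connected members of $\F_k$. For each $K\in\mathcal K$ we store a stable set $J_K\subseteq K$, initially $K$ if $|K|=1$ and empty otherwise. In a round, for each $K$, we replace $J_K$ by the heaviest of the following sets:
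\begin{itemize}
\item $J_{K'}\cap K$, for each $K'\in\mathcal K$ with $K\subseteq K'$;
\item the union of the sets $J_L$ over the components $L$ of $K\sm Z$, for each $Z\in\F_k$ such that all these components are in $\mathcal K$.
\end{itemize}
After $|\mathcal K|$ rounds, we take the union of the sets $J_K$ over the components $K$ of $G$. This takes polynomial time.

Define the \emph{solved} sets to form the smallest family of closed members of $\mathcal K$ that contains $\{x\}$ for all $x\in I$, and obeys two rules:
\begin{itemize}
\item[(R1)] a closed member of $\mathcal K$ contained in a solved set is solved;
\item[(R2)] a closed $K\in\mathcal K$ is solved if, for some $Z\in\F_k$ disjoint from $I\cap K$, all components of $K\sm Z$ are solved.
\end{itemize}
At the end, $J_K=I\cap K$ for every solved $K$. So we must show that the components of $G$ are solved.

\medskip
{\bf Frames.} Let $c$ be the bound on $|X|$ in Theorem~\ref{separate}, and let $d$ be a sufficiently large constant, chosen before $k$. A \emph{frame} consists of a closed connected set $M$ and pairs $(B_1,Z_1),\dots,(B_m,Z_m)$, where $m\leq 2c+2$, such that:
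\begin{itemize}
\item $M,B_1,\dots,B_m$ are connected and pairwise non-touching;
\item $N(M)\subseteq N(B_1)\cup\dots\cup N(B_m)$;
\item $Z_i\in\F_d$, $N(B_i)\cap N(M)\subseteq Z_i$, and $Z_i\cap I\cap M=\emptyset$, for each $i$.
\end{itemize}
The sets $M$ and $B_i$ need not be canonical. Set $Z_*=Z_1\cup\dots\cup Z_m$. We prove by induction on $|M|$ that all components of $M\sm Z_*$ are solved. This is enough, because each component of $G$ forms a frame with $m=0$.

Fix a frame, and let $A=(I\cap M)\cup B_1\cup\dots\cup B_m$. Every vertex of $A\cap N[M]$ lies in $I\cap M$ and is isolated in $G[A]$. Call a set \emph{safe} if it avoids $I\cap M$. Call $a\in M$ \emph{guarded} if there is a safe set $Z_a$, a union of at most $2c+2$ members of $\F_d$, such that every component of $G\sm Z_a$ meeting $N[a]$ is solved. Each $a\in I\cap M$ is guarded, with $Z_a=N(a)$.

\medskip
\emph{Claim: Any two non-adjacent unguarded vertices $a,b\in M$ are joined by a pack of size $\kappa$.}

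\smallskip
Suppose not, and take $Z$ and $X$ from Theorem~\ref{separate}. Let $J$ be the set of indices $j$ such that $B_j$ meets $X$, and set
\[
O=\bigcup_{j\in J}N[B_j],\qquad \Sigma=\bigl(Z\cup N(X\cap M)\bigr)\sm\{a,b\}.
\]
The set $\Sigma$ is canonical and avoids $A$. Since $a,b$ have no common neighbor in $A$, a strand through a vertex of $X\cap M$ also contains a neighbor of that vertex. Hence $\Sigma$ separates $a$ from $b$ in $G\sm O$. Let $\Sigma_0\subseteq\Sigma$ be minimal with this property, and let $C_a,C_b$ be the components of $G\sm(O\cup\Sigma_0)$ containing $a,b$. Each vertex of $\Sigma_0$ has neighbors in both. The sets $B_i$ with $i\notin J$ avoid $O\cup\Sigma_0$, and by symmetry we may assume that at most $c+1$ of them lie in $C_a$.

Let $M'\subseteq C_a$ be the component of $M\sm\Sigma_0$ that contains $a$. It is closed, and smaller than $M$. We build a frame for $M'$. Keep the pairs $(B_i,Z_i)$ with $i\in J$ or $B_i\subseteq C_a$, and add the set $B=C_b$. This makes at most $2c+2$ sets, which touch neither each other nor $M'$. A vertex of $N(M')$ in $\Sigma_0\cup O$ has a neighbor in $B$ or in some $B_j$ with $j\in J$. Any other vertex of $N(M')$ is in $N(M)\cap C_a$, and so has a neighbor in some $B_i\subseteq C_a$.

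It remains to cover $N(B)\cap N(M')$. This set is contained in
\[
\Sigma\cup\bigcup_{j\in J}\bigl(N(B_j)\cap N(B)\cap N(M')\bigr).
\]
Take the union of $\Sigma$ and the sets that Lemma~\ref{threesets} gives for the triples $B_j,B,M'$ with $j\in J$. It is safe, because a vertex of $M$ touching two sets of such a triple touches $B$ and $M'$, and so lies in $N(M')$. It belongs to $\F_d$, because the constants in Theorem~\ref{separate} and Lemma~\ref{threesets} are absolute; in particular, they do not depend on $d$.

We have a frame for $M'$. Let $Z_a$ be the union of its covering sets, which is safe. Every component of $G\sm Z_a$ that meets $N[a]$ is a component of $M'\sm Z_a$, and is solved by induction. So $a$ is guarded. This contradiction proves the claim.

\medskip
By the claim and Lemma~\ref{cover}, the unguarded vertices lie in a safe canonical set $Z_0$. Let $H=G[M\sm(Z_*\cup Z_0)]$. For $X\subseteq V(H)$ with $|X|\leq3$, let $H_X=H\sm\bigcup_{x\in X}Z_x$. Since $N(M)\subseteq Z_*$ and all deleted sets are safe and canonical, the components of $H_X$ are closed members of $\mathcal K$. Those that meet $N[X]$ are solved, by (R1).

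We show by induction on $|K|$ that for each cell $(X,K)$ of $H$, every component $L\subseteq K$ of $H_X$ is solved. Take $x$ from Lemma~\ref{cells}, applied in $H$, and let $L'$ be a component of $L\sm Z_x$. If $L'$ meets $N[x]$, it is solved. Otherwise $L'\subseteq K'$ for a cell $(X',K')$ with $X'\subseteq X\cup\{x\}$ and $|K'|<|K|$. The component of $H_{X'}$ containing $L'$ meets $N[X']$ or lies in $K'$, and in both cases it is solved. So $L'$ is solved by (R1), and $L$ is solved by (R2).

Taking $X=\emptyset$, we see that the components of $H$ are solved. By (R2) with $Z_0$, so are the components of $M\sm Z_*$.
\end{proof}

\section{Computing the stability number of ISK4-free graphs}\label{s:main}

A \emph{clique-cutset} is a possibly empty clique whose removal leaves a disconnected graph. A \emph{proper 2-cutset} is a pair of non-adjacent vertices $u,v$ such that the other vertices can be divided into two non-empty, non-touching \emph{sides}, neither of which is a $(u,v)$-strand. The next theorem combines Lemmas~3.3, 6.1, and~7.2 of~\cite{LMT}; see also~\cite[Section~2]{LeColor}. All we need to know about a \emph{rich square} is that deleting four suitable vertices from it leaves a disjoint union of paths.

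\begin{theorem}[\cite{LMT}]\label{decomp}
An ISK4-free graph with no clique-cutset and no proper 2-cutset is a core graph, a complete bipartite or tripartite graph, a line graph, or a rich square.
\end{theorem}

Call the induced subgraphs of graphs of these four types \emph{basic}. The stability number of a weighted basic graph can be computed in polynomial time. Complete multipartite graphs are easy to recognize and to handle, and so are graphs that become forests when at most four vertices are deleted. For a line graph, we find a root graph~\cite{Rouss} and solve a weighted matching problem~\cite{Edmonds}. Every other basic graph is a core graph, and Theorem~\ref{thm:core} applies.

A \emph{piece} of a graph $G$ is a non-empty set $X$ such that either
\begin{itemize}
\item[(i)] $N(X)$ is a possibly empty clique, or
\item[(ii)] $N(X)$ consists of two non-adjacent vertices $a,b$, both $X$ and $V(G)\sm N[X]$ contain $(a,b)$-strands, and $X$ is not itself an $(a,b)$-strand.
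\end{itemize}
If all vertices of an $(a,b)$-strand have degree two, then replacing it by such a strand of any other length preserves ISK4-freeness. Hence in (ii), either of $X$ and $V(G)\sm N[X]$ can be replaced by a strand of any length without creating an ISK4.

\begin{lemma}\label{piece}
If $X$ is a smallest piece of an ISK4-free graph $G$, then $G[X]$ is basic. A smallest piece can be found in polynomial time.
\end{lemma}
\begin{proof}
If $X$ is disconnected, then no component of $X$ is a piece. So (ii) holds, each component is a strand, and there are only two of them. As $|N(X)|\leq3$, we can therefore find $X$ by enumeration.

Let $G'=G[N[X]]$ in case (i); in case (ii), add to it a new vertex $m$ adjacent to $a$ and $b$. Then $G'$ is ISK4-free, and we show that Theorem~\ref{decomp} applies to it. Let $W=V(G')\sm X$.

Suppose $C$ is a clique-cutset of $G'$. Then $W$ meets at most one component of $G'\sm C$, and any other component is a piece contained in $X$, so equals $X$. Thus $N(X)\subseteq C$, we are in case (i), and $G'\sm C=X$ is connected, a contradiction. In particular, $G'$ is connected and has no cut-vertex.

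Suppose $\{u,v\}$ is a proper 2-cutset of $G'$, with sides $X_1,X_2$. Each side contains a $(u,v)$-strand. If $X_1$ avoids $W$, it is a piece of $G$, and so $X_1=X$. Then we are in case (ii) and $X_2=\{m\}$ is a strand, a contradiction. So both sides meet $W$, and we may assume that $u=m$, $a\in X_1$, $b\in X_2$, and $v\in X$. As $X_1$ is not an $(m,v)$-strand, $X_1\sm\{a\}$ is non-empty. Its neighborhood lies in $\{a,v\}$, and if $a,v$ are non-adjacent, it is not an $(a,v)$-strand. So it is a piece smaller than $X$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
The following specification is met by a deterministic algorithm:
\begin{itemize}
\item Input: an ISK4-free graph $G$ with integer vertex weights $w$;
\item Output: $\alpha(G,w)$;
\item Running time: polynomial in the size of the input.
\end{itemize}
\end{theorem}
\begin{proof}
If $G$ is non-null, then $V(G)$ is a piece; find a smallest piece $X$. For each stable set $T\subseteq N(X)$, compute $f(T)=\alpha(G[X\sm N(T)],w)$, using Lemma~\ref{piece}. In case (i), delete $X$ and set $g=0$. In case (ii), let
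\[
\delta=f(\emptyset)+f(\{a,b\})-f(\{a\})-f(\{b\}).
\]
Replace $X$ by an $(a,b)$-strand that has one vertex of weight $\delta$ if $\delta\geq0$, and two vertices of weight $-\delta$ otherwise. Let $g$ be defined for this strand as $f$ was for $X$. Then $g(\emptyset)+g(\{a,b\})-g(\{a\})-g(\{b\})=\delta$ as well.

In both cases, $h=f-g$ satisfies $h(T)=h(\emptyset)+\sum_{v\in T}(h(\{v\})-h(\emptyset))$ for all stable $T\subseteq N(X)$. Add $h(\{v\})-h(\emptyset)$ to the weight of each $v\in N(X)$. The resulting weighted graph is ISK4-free and has stability number $\alpha(G,w)-h(\emptyset)$. We continue with that graph.

Each step decreases $|V(G)|+|E(G)|$. Indeed, in case (ii), all vertices of $X$ have degree at least two by minimality, and $X$ is not a strand. So we remove at least six vertices and edges in total, and add at most five. Each step multiplies $\sum_v|w(v)|$ by at most a constant, so all weights have polynomially many bits.
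\end{proof}

Since the class is hereditary, the usual self-reduction (see~\cite[Proposition~1.1]{MPT}) recovers an optimal set from the stability numbers of induced subgraphs.

\begin{corollary}
A maximum weight stable set of a weighted ISK4-free graph can be found in polynomial time.
\end{corollary}

\end{document}
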